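# Tight bounds for fat convex partitions, and a constant-factor approximation for embedding ultrametrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the partition theorem and the embedding theorem of de Berg, Onak and Sidiropoulos. First, we determine the optimal aspect ratio of hierarchical convex partitions of a square for trees of height $h$ with weights at least $1/W$. For $W\ge h$ it is $\Theta\big(h^{1/3}\min\{h,\log(2W/h)\}^{2/3}\big)$. The best previous bound was $O(h)$. Second, for every fixed $d$ we give an $O(n\log n)$-time constant-factor approximation for embedding an $n$-point ultrametric into $\mathbb R^d$ with minimum distortion. The previous ratio was $O(\log^3\Delta)$, where $\Delta$ is the spread.

## 1. Previous work and new results

Logarithms are to base 2. All implied constants are absolute.

### 1.1 Convex partitions

A *weighted tree* is a rooted tree with positive node weights, in which the root has weight 1 and every internal node has the total weight of its children. A *convex partition* assigns to each node $v$ a convex polygon $P(v)$ whose area is the weight of $v$. The root receives the unit square, and the polygons of the children of $v$ tile $P(v)$. The *aspect ratio* of the partition is
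$$\max_v \frac{\operatorname{diam}(P(v))^2}{\operatorname{area}(P(v))}.$$

For trees with $n$ nodes and height $h$, the known bounds are as follows.

- Onak and Sidiropoulos [7] obtained $O((h\log n)^{17})$.
- De Berg, Onak and Sidiropoulos [2] obtained $O(h+\log n)$, and a lower bound of $\Omega(h)$.
- De Berg, Speckmann and van der Weele [3, Theorem 7] proved that every weighted tree of height $h$ has a convex partition of aspect ratio $O(h)$.

The last bound is optimal as a function of $h$ alone. However, the lower bound uses weights as small as $h^{-\Theta(h)}$. We show that $O(h)$ can be improved whenever the weights are not exponentially small, and we determine by how much.

Let $A(h,W)$ be the supremum of the optimal aspect ratio over all weighted trees of height at most $h$ whose weights are all at least $1/W$. We may assume $W\ge h$, because the height is less than $W$ once nodes with a single child are suppressed.

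**Theorem 1.** For every integer $h\ge1$ and every $W\ge h$,
$$A(h,W)=\Theta\Big(h^{1/3}\cdot\min\{h,\ \log(2W/h)\}^{2/3}\Big).$$
Moreover, for trees with at most $n$ leaves, all of equal weight, the worst-case optimal aspect ratio is $\Theta(n^{1/3})$.

When $\log(2W/h)>h$, the upper bound is the one from [3]. The rest of the theorem is proved here, and the upper bound is constructive. For polynomially bounded weights it gives $O(h^{1/3}\log^{2/3}n)$. For $n$ equal leaves, the previous bounds give only $O(n)$ in the worst case.

### 1.2 Embedding ultrametrics

The *distortion* of an embedding is the product of its Lipschitz constant and that of its inverse. Write $\mathrm{opt}$ for the least possible distortion.

Bădoiu, Chuzhoy, Indyk and Sidiropoulos [1] showed that optimally embedding an ultrametric into the plane is NP-hard. They achieved distortion $O(\mathrm{opt}^3)$ in the plane and $\mathrm{opt}^{O(d)}$ in $\mathbb R^d$, and approximation ratio $O(n^{1/3})$ in the plane.

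De Berg, Onak and Sidiropoulos [2] obtained ratio $O(\sqrt d\log^3\Delta)$, where $\Delta$ is the ratio of the largest distance to the smallest. Their algorithm takes roughly quadratic time, and they asked for a near-linear one. I know of no later improvement.

**Theorem 2.** Given the tree representation of an $n$-point ultrametric and an integer $d\ge1$, one can compute in time $O(n(d+\log n))$ an embedding into $\mathbb R^d$ with the following property. For every $p\in[1,\infty]$, its distortion in $\ell_p^d$ is at most $1152\,d^{1/p}$ times the optimal distortion in $\ell_p^d$.

Time is counted in arithmetic operations, comparisons and $d$-th roots. The ratio does not depend on $n$, $\Delta$ or $\mathrm{opt}$. For $\ell_\infty^d$ it does not depend on the dimension either. The proof shows that the volume lower bound of [1] is tight up to a constant factor on every instance in fixed dimension.

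We make no attempt to optimize constants.

## 2. The upper bound in Theorem 1

As in [2], we keep cut directions apart. The new point is that $N^3$ cuts of comparable area can share an interval of directions only $O(N)$ times as wide as a single cut needs.

First consider a weighted tree in which every internal node has exactly two children, and assume the root is internal. Call the lighter child of $v$ *light* and the other *heavy*, breaking ties arbitrarily. Let $a(v)$ be the weight of the light child. The *class* of $v$ is the integer $i\ge1$ with $2^{-i-1}<a(v)\le2^{-i}$.

Every internal node $u$ in the subtree of the light child of $v$ has $a(u)\le a(v)/2$. Hence:

**(F)** No node in the subtree of the light child of $v$ has the same class as $v$.

For a root-to-leaf path $\Pi$, let $m_i(\Pi)$ be the number of its nodes of class $i$. Put
$$\Lambda=\max_\Pi\sum_i m_i(\Pi)^{1/3}\ge1,\qquad \varepsilon=\frac1{4\Lambda}.$$

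**Proposition 3.** The tree has a convex partition of aspect ratio $O(\Lambda)$.

### 2.1 The construction

Suppose $v$ is the $r$-th node of class $i$ on the path from the root to $v$. Its *type* is $(i,q)$, where $8^q\le r<8^{q+1}$.

Along a path from the root, list the types in order of first appearance. Give each type $(i,q)$ a closed interval of angles of length $2^q\varepsilon$, called its *sector*. The first sector starts at $\varepsilon$, and each later sector starts $\varepsilon$ after the previous one ends. The sector of a node depends only on the path from the root to that node.

On any path, class $i$ uses a total angle of
$$\sum_{q:\,8^q\le m_i}(2^q+1)\varepsilon\le4m_i^{1/3}\varepsilon.$$
So all sectors lie in $[\varepsilon,1]$, and each has length at most $\Lambda\varepsilon=1/4$. Consequently:

**(S)** On any path, the sectors and the two sets $\{0\}$ and $\{\pi/2\}$ are pairwise at distance at least $\varepsilon$ modulo $\pi$.

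We construct the partition from the root down. At $v$ we choose an angle $\theta_v$ in its sector, as specified in Lemma 4. The light child receives the *cap*
$$P(v)\cap\{x:\langle x,(\cos\theta_v,\sin\theta_v)\rangle\ge c\},$$
where $c$ is chosen to make its area $a(v)$. The heavy child receives the rest.

The *base* of a cap is its edge on the cutting line. Its *height* is the largest distance of one of its points from that line. Its *extent* is the length of its orthogonal projection onto that line.

Thus $P(v)$ is an intersection of half-planes, which we call its *constraints*. Four come from the square, and one comes from each proper ancestor $u$. We identify outer normals with their angles. The constraint from $u$ has normal $\theta_u$ if the path to $v$ enters the heavy child of $u$, and normal $\theta_u+\pi$ otherwise. From (F) we obtain:

**(C)** For every sector $J$ on the path to $v$, at most one constraint of $P(v)$ has its normal in $J+\pi$. If there is one, then all constraints with normal in $J$ come from earlier ancestors, and $J$ is not the sector of $v$.

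### 2.2 Choosing the cut

**Lemma 4.** For every internal node $v$ there is an angle in its sector for which the cap has height $t$ and extent at most $182\,t/\varepsilon$.

*Proof.* Write $P=P(v)$ and $a=a(v)$. Let $(i,q)$ be the type of $v$ and put $N=2^q$. The sector $J$ of $v$ has length $\gamma=N\varepsilon$.

Consider the cap for some $\theta\in J$, with base length $b$ and height $t$. By (S) and (C), every constraint normal of $P$ is at distance at least $\varepsilon$ from $\theta+\pi$. The exterior angles of the cap at the two ends of its base are therefore at least $\varepsilon$. Hence
$$\text{extent}\le b+2t\cot\varepsilon\le b+2t/\varepsilon. \tag{1}$$
Put $\eta=\varepsilon/180$. By (1), it suffices to find $\theta$ with $t\ge\eta b$.

Divide the middle third $J'$ of $J$ into $10N$ intervals of length $6\eta$. We claim that one of their midpoints works. Suppose instead that $t<\eta b$ at every midpoint $\theta$.

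*Step 1: a long part of $\partial P$ has its normals in $J'$.* At each midpoint, (1) gives $a\le(b+2t/\varepsilon)t\le2\eta b^2$. Thus $b/3\ge\sqrt{10a/\varepsilon}$.

Over the base, the upper boundary of the cap is the graph of a concave function with values in $[0,t]$. Over the open middle third of the base, its slopes have absolute value at most $3t/b<3\eta$. So a part of $\partial P$ of length at least $b/3$ has its normals in $(\theta-3\eta,\theta+3\eta)$.

These $10N$ open intervals are disjoint. Hence the edges of $P$ with normals in $J'$ form a chain of length at least $10N\sqrt{10a/\varepsilon}$. Let $\ell$ be the length of the chord joining the ends of the chain. It is at least $\cos(\gamma/6)$ times the length of the chain, so
$$\ell^2\ge500N^2a/\varepsilon.$$

*Step 2: a large region lies outside $P$.* The chord has a normal $\theta_0\in J'$. On the side to which this normal points, erect on the chord the isosceles triangle $R$ with base angles $\gamma/3$. Its area is $\frac14\ell^2\tan(\gamma/3)$.

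The part of $P$ on that side of the chord lies in a possibly degenerate triangle on the chord whose base angles sum to at most $\gamma/3$. Such a triangle has area at most $\frac14\ell^2\tan(\gamma/6)$, the isosceles case being the largest. Therefore
$$\operatorname{area}(R\setminus P)\ge\frac{\ell^2\gamma}{24}>20N^3a. \tag{2}$$

*Step 3: only cuts of the same type removed this region.* The normal cone of $R$ at its apex is $[\theta_0-\gamma/3,\theta_0+\gamma/3]\subseteq J$. A linear functional whose direction is outside $J$ is therefore maximized over $R$ at an end of the chord, which lies in $P$. So $R$ satisfies every constraint of $P$ whose normal is outside $J$. In particular, $R$ lies in the unit square.

Given $z\in R\setminus P$, let $u$ be the last ancestor of $v$ with $z\in P(u)$. Then $z$ violates the constraint from $u$, so that constraint has its normal in $J$. Hence $u$ has the same type as $v$, and $z$ lies in the cap cut off at $u$.

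There are fewer than $8^{q+1}=8N^3$ such ancestors, and each of their caps has area less than $2a$. Thus $\operatorname{area}(R\setminus P)<16N^3a$, contradicting (2). ∎

### 2.3 All polygons are fat

*Proof of Proposition 3.* Make every cut as in Lemma 4, and let $P$ be any resulting polygon. Choose coordinates so that $[0,D]\times\{0\}$ is a diameter of $P$. Let $H$ be the length of the projection of $P$ onto the vertical axis. Then $\operatorname{area}(P)\ge DH/2$, so it suffices to prove $D/H=O(1/\varepsilon)$. We may assume $6H/D<\varepsilon$.

The upper and lower boundaries of $P$ are a concave and a convex graph over $[0,D]$. Over $I=(D/3,2D/3)$, their slopes have absolute value at most $3H/D$. So the normals of all edges over $I$ are pairwise at distance less than $\varepsilon$ modulo $\pi$. By (S), modulo $\pi$ they all equal one axis direction or all lie in one sector $J$.

In the first case, the upper and lower edges lie on opposite sides of the unit square. Then $H\ge1$ and $D\le\sqrt2$, contradicting $6H/D<\varepsilon$.

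In the second case, one boundary has its normals over $I$ in $J$ and the other has them in $J+\pi$. After a reflection of the coordinates, assume the latter is the lower boundary. By (C), the lower boundary over $I$ lies on the base of a single cap $C\supseteq P$. Also by (C), the upper boundary over $I$ comes from constraints that $C$ satisfies. Hence $C$ and $P$ have the same vertical sections over $I$.

Let $t$ be the height of $C$. By Lemma 4, the projection of $C$ onto the horizontal axis is an interval of length
$$Z\le182t/\varepsilon+t\le183t/\varepsilon.$$
For $x$ in this interval, let $F(x)$ be the largest distance from the base line of a point of $C$ with abscissa $x$. The function $F$ is continuous, concave and nonnegative, and its maximum is $t$. Each vertical section over $I$ has length at most $H$ and has an end on the base line. So $F\le H$ on the closure of $I$.

We claim that $H\ge tD/(3Z)$. This is clear if $F$ attains its maximum in the closure of $I$. If it attains it at $x^*>2D/3$, concavity gives
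$$H\ge F(2D/3)\ge\frac{D/3}{x^*-D/3}\,t\ge\frac{tD}{3Z}.$$
The case $x^*<D/3$ is symmetric. Therefore $D/H\le3Z/t\le549/\varepsilon$. ∎

### 2.4 General trees

Put $\lambda=\log(2W/h)\ge1$. If $\lambda>h$, apply the $O(h)$ bound of [3]. So assume $\lambda\le h$.

Suppress nodes with one child. Fewer than $2W$ nodes remain. By [2, Section 2], an $n$-node tree of height $h$ can be refined, by inserting internal nodes, into a binary tree of height $O(h+\log n)$. A convex partition of the refinement restricts to one of the original tree. Here the refinement has height $h'=O(h+\log W)=O(h)$.

Fix a root-to-leaf path in the refinement. By (F), the light children of its class-$i$ nodes have disjoint subtrees, so $m_i\le2^{i+1}$. The classes $i\le\log h$ therefore contribute $O(h^{1/3})$ to $\sum_i m_i^{1/3}$.

Every class satisfies $i\le\log W$, so at most $\lambda$ other classes occur. By Hölder's inequality they contribute at most $\lambda^{2/3}(h')^{1/3}$. Thus $\Lambda=O(h^{1/3}\lambda^{2/3})$, and Proposition 3 gives the upper bound.

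For at most $n$ equal leaves, suppress nodes with one child and take $h=W=n$.

## 3. The lower bound in Theorem 1

As in [2], we use a caterpillar with decreasing leaf weights. Ours decrease much more slowly, so later cuts can erase earlier ones. We therefore analyze only the final polygon.

For integers $B,m\ge1$, define the tree $T(B,m)$ as follows. It has a path $v_0,\dots,v_{Bm}$ starting at the root, and each $v_{r-1}$ has two children, $v_r$ and a leaf. These leaves form $B$ consecutive *phases* of $m$ leaves each. Each leaf of phase $j$ has weight
$$a_j=64^{-B-j}/m\qquad(1\le j\le B).$$
The last node $v_{Bm}$ is a leaf carrying the remaining weight, which exceeds $1/2$. The height is $Bm$, and the least weight is $1/(m2^{12B})$.

**Proposition 5.** Every convex partition of $T(B,m)$ has aspect ratio $\Omega(Bm^{1/3})$.

*Proof.* Let $A$ be the aspect ratio. The root gives $A\ge2$, and we may assume $A\le Bm^{1/3}$. Each split into two convex polygons is a straight cut.

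Let $K=P(v_{Bm})$. Label an edge of $K$ with $0$ if it lies on the boundary of the square, and with $j$ if it lies on a cut of phase $j$. An edge with label $j\ge1$ is contained in a leaf polygon of area $a_j$, so its length is at most $\sqrt{Aa_j}$.

*Step 1: $K$ has at most $\pi A$ edges.* Let $p$ be a vertex of $K$ with exterior angle $\varphi$. If $p$ is not a corner of the square, consider the later of the two lines that form it. The leaf polygon cut off by that line contains $p$ and lies in a wedge of angle $\varphi$ at $p$. Its area is therefore at most $\frac\varphi2\operatorname{diam}^2$, which gives $\varphi\ge2/A$.

The same inequality holds at the corners of the square. Since the exterior angles sum to $2\pi$, the claim follows.

*Step 2: every side of the square contains an edge of $K$.* The edges with nonzero labels have total length at most
$$\pi A\sqrt{Aa_1}\le\pi\sqrt{B^364^{-B-1}}\le\pi/64.$$
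Suppose, say, that the top side contains no edge of $K$. Then the whole upper boundary of $K$ has nonzero labels. But its length is at least the horizontal width of $K$, which is at least $\operatorname{area}(K)>1/2$. This is a contradiction.

*Step 3: an area inequality.* Let $\theta_e$ be the outer normal of an edge $e$ of $K$. Let $\Theta_j$ be the set of normals of the edges with label less than $j$. Let $E_j$ be the set of edges with label at least $j$, and let $L_j$ be their total length. Measuring distances between normals on the circle, we claim that for $1\le j\le B$,
$$ma_j\le\tfrac12L_j\sum_{e\in E_j}|e|\operatorname{dist}(\theta_e,\Theta_j). \tag{3}$$

Let $K'$ be the intersection of the half-planes of the edges with label less than $j$. It contains $P(v_{(j-1)m})$, so $\operatorname{area}(K'\setminus K)\ge ma_j$. The set $K'\setminus K$ consists of one pocket for each maximal run of consecutive edges from $E_j$.

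Consider a run from $x$ to $y$. Let the edges just before and after it have normals $\alpha$ and $\beta$, and let their lines meet at $z$. By Step 2 we have $0<\beta-\alpha\le\pi/2$. The triangle $xzy$ thus has angle at least $\pi/2$ at $z$, and so $|zx|,|zy|\le|xy|\le L_j$.

The pocket is covered by the triangles $\operatorname{conv}(e\cup\{z\})$, where $e$ ranges over the run. Both $x$ and $y$ lie on the inner side of the line of $e$. So the distance of $z$ from that line is at most
$$\min\{|zx|\sin(\theta_e-\alpha),\ |zy|\sin(\beta-\theta_e)\}\le L_j\operatorname{dist}(\theta_e,\Theta_j).$$
Summing the areas of these triangles proves (3).

*Step 4: choosing a phase.* For $i\ge1$, let $n_i$ be the number of edges with label $i$. Let $\delta_i$ be the maximum of $\operatorname{dist}(\theta_e,\Theta_i)$ over these edges, and put $\delta_i=0$ if there are none.

By Step 1, at most $\pi A/\tau$ indices have $n_i>\tau$. Also, at most $2\pi/\tau$ indices have $\delta_i>\tau$, because the normals attaining these maxima are pairwise more than $\tau$ apart.

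Hence, for each $k\ge0$, each of the inequalities
$$n_{j+k}\le\frac{8\pi A\,2^k}{B},\qquad \delta_{j+k}\le\frac{16\pi\,2^k}{B} \tag{4}$$
fails for at most $B/(8\cdot2^k)$ values of $j$. Altogether at most $B/2$ values are excluded. Fix $j\in\{1,\dots,B\}$ for which (4) holds for all $k\ge0$.

Put $\ell=\sqrt{Aa_j}$. An edge $e$ with label $j+k$ has length at most $8^{-k}\ell$. By the triangle inequality,
$$\operatorname{dist}(\theta_e,\Theta_j)\le\delta_j+\dots+\delta_{j+k}\le32\pi\,2^k/B.$$
It follows that
$$L_j\le\frac{8\pi A\ell}{B}\sum_{k\ge0}4^{-k},\qquad
\sum_{e\in E_j}|e|\operatorname{dist}(\theta_e,\Theta_j)\le\frac{256\pi^2A\ell}{B^2}\sum_{k\ge0}2^{-k}.$$
Now (3) gives $ma_j=O(A^2\ell^2/B^3)=O(A^3a_j/B^3)$. That is, $A=\Omega(Bm^{1/3})$. ∎

*Completing the proof of Theorem 1.* Again let $\lambda=\log(2W/h)$.

If $\lambda\ge13$, take $B=\min\{h,\lfloor(\lambda-1)/12\rfloor\}$ and $m=\lfloor h/B\rfloor$. Then $Bm\le h$ and $m2^{12B}\le h2^{\lambda-1}=W$. Proposition 5 gives $A(h,W)=\Omega(h^{1/3}B^{2/3})$, and $B=\Omega(\min\{h,\lambda\})$.

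If $\lambda<13$, we need only $\Omega(h^{1/3})$. This is trivial for $h<4096$. Otherwise take $B=1$ and $m=\lfloor h/4096\rfloor$.

For equal leaves, we may assume $n\ge4096$. Take $T(1,m)$ with $m=\lfloor n/4096\rfloor$, and give its last node $4095m$ children of weight $a_1$. The resulting tree has $4096m\le n$ equal leaves and requires aspect ratio $\Omega(n^{1/3})$. ∎

## 4. Proof of Theorem 2

The algorithm of [2] gives every cluster its own box and loses some volume at every level. We give boxes only to the light children in a heavy-path decomposition (a device due to Sleator and Tarjan [8]). These boxes can be given exactly the volumes prescribed by the lower bound. The remaining clusters may interleave with other boxes, but they still have small diameter.

### 4.1 The volume bound

The ultrametric $(X,\rho)$, with $n\ge2$ points, is given as a rooted tree with leaf set $X$. Every internal node $v$ has at least two children and a label $D(v)>0$, and labels do not increase downwards. The distance between two points is the label of their lowest common ancestor. Leaves have label 0.

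Process the tree from the root down. Whenever an internal child $u$ of the current node $v$ has $D(u)>D(v)/2$, contract $u$ into $v$. This takes linear time and produces an ultrametric $\rho'$ with $\rho\le\rho'\le2\rho$. In its tree, which we use from now on, every child $u$ of $v$ has $D(u)\le D(v)/2$.

Let $X_v$ be the set of leaves below $v$. Put $s(v)=0$ for leaves, and define
$$s(v)^d=\sum_{u\text{ child of }v}\big(s(u)+D(v)\big)^d,\qquad
\sigma=\max_{v\text{ internal}}\frac{s(v)}{D(v)}.$$

The next lemma is a form of the lower bound of [1]; a related argument appears in [5]. We include the proof. It uses the Brunn–Minkowski inequality [4]: for nonempty bounded open sets $Y,Z\subset\mathbb R^d$,
$$\operatorname{vol}(Y+Z)^{1/d}\ge\operatorname{vol}(Y)^{1/d}+\operatorname{vol}(Z)^{1/d}.$$
The inequality holds trivially when $Y$ is a single point.

**Lemma 6.** Every embedding of $(X,\rho)$ into a $d$-dimensional normed space has distortion at least $\sigma/8$.

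*Proof.* Let $f$ have distortion $c$ with respect to $\rho'$. It suffices to show $c\ge\sigma/4$. Scale $f$ so that $\rho'(x,y)\le\|f(x)-f(y)\|\le c\rho'(x,y)$.

Let $U$ be the open unit ball, and normalize volume so that $\operatorname{vol}U=1$. Put
$$N_v=f(X_v)+\tfrac12D(v)U,\qquad r(v)=\operatorname{vol}(N_v)^{1/d}.$$
For internal $v$, the set $N_v$ is the disjoint union, over the children $u$ of $v$, of the sets $N_u+\frac12(D(v)-D(u))U$. Brunn–Minkowski gives
$$r(v)^d\ge\sum_u\big(r(u)+D(v)/4\big)^d.$$
By induction, $r(v)\ge s(v)/4$.

On the other hand, $N_v-N_v\subseteq(c+1)D(v)U$. Applying Brunn–Minkowski again, $2r(v)\le(c+1)D(v)\le2cD(v)$. Thus $s(v)\le4cD(v)$. ∎

### 4.2 A packing lemma

Call an axis-parallel box *fat* if its longest side is at most 6 times its shortest side. We use two elementary facts.

- Cut a fat box orthogonally to a longest side into two parts, each with at least $1/6$ of the volume. Then both parts are fat.
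- In a fat box of volume $V$, every side has length between $V^{1/d}/6$ and $(6^{d-1}V)^{1/d}$.

Nagamochi and Abe [6] showed that a rectangle can be dissected into well-shaped rectangles of prescribed areas when consecutive sorted areas have bounded ratios. We need a statement in this spirit that also keeps every prefix of an unsorted sequence together.

**Lemma 7.** Let $V_0=0$, and let $w_i,V_i>0$ for $1\le i\le k$ satisfy
$$V_i\ge V_{i-1}+w_i,\qquad V_i\ge2w_i.$$
Every fat box of volume $V_k$ contains fat boxes $Q_1,\dots,Q_k$ with disjoint interiors such that, for every $i$:

1. $\operatorname{vol}Q_i=w_i$;
2. $Q_1\cup\dots\cup Q_i$ lies in a fat box of volume at most $3V_i$.

These boxes can be computed in time $O(k(d+\log k))$.

*Proof.* A *bundle* is either a single index $i$, with weight $w_i$, or the union of two disjoint bundles whose weights are within a factor 2 of each other. In the second case its weight is the sum of the two weights.

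A fat box whose volume is the weight of a bundle can be divided into fat boxes of volumes $w_i$, one for each index in the bundle. To do so, undo the unions recursively. Each cut leaves at least $1/3$ of the volume on either side.

We perform rounds $i=k,k-1,\dots,1$. We maintain an unused fat box $Q$, and a *pool* of bundles that holds the indices greater than $i$ not yet placed. At the start of round $i$:

- (a) any two weights in the pool differ by a factor greater than 2;
- (b) every weight in the pool is less than $V_i$;
- (c) $\operatorname{vol}Q$ equals $V_i$ plus the total weight of the pool.

Initially $Q$ is the given box and the pool is empty. By (a) and (b), the pool weighs less than $2V_i$, so $\operatorname{vol}Q<3V_i$. Round $i$ has three steps.

*Insert.* Add $i$ to the pool and set $r=V_i-w_i$. Then $\operatorname{vol}Q$ equals $r$ plus the weight of the pool. Unite bundles whose weights are within a factor 2 until (a) holds again. The pool weighs less than $\frac52V_i$, and $r\ge V_i/2$. Hence
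$$r\ge V_{i-1},\quad\text{and every weight in the pool is at most }5r. \tag{5}$$

*Place.* While the pool is nonempty and its largest weight $x$ is at least $V_{i-1}$, do the following. Replace $r$ by $\min\{r,x\}$, which preserves (5). Shrink $Q$ homothetically about its centre until its volume is $r$ plus the weight of the pool.

Now $x/5\le r\le x$, and by (a) the other bundles weigh less than $x$ in total. Therefore
$$\tfrac13\le\frac{x}{\operatorname{vol}Q}\le\tfrac56.$$
So we can cut $Q$ into two fat boxes, one of which has volume $x$. Divide that box among the indices of the heaviest bundle, and remove the bundle from the pool. The other box becomes $Q$.

*Shrink.* If $i>1$, shrink $Q$ homothetically until its volume is $V_{i-1}$ plus the weight of the pool. This is possible because $r\ge V_{i-1}$. Now (a)–(c) hold for round $i-1$.

Since $V_0=0$, round 1 empties the pool, so every index is placed. The indices $1,\dots,i$ are all placed inside the box $Q$ from the start of round $i$. That box has volume less than $3V_i$, which proves the second property.

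There are $O(k)$ insertions, unions, removals and box operations. Keep the pool in a balanced search tree ordered by weight. Only the newest bundle can violate (a), and this can be tested against its two neighbours. Each operation therefore takes time $O(d+\log k)$. ∎

### 4.3 The embedding

For a child $u$ of $v$, put $w(u)=(s(u)+D(v))^d$. Call one child of $v$ with the largest $w(u)$ *heavy*, and call the others *light*.

We describe a recursive procedure. Its input is a node $z$ and a fat box of volume $s(z)^d$, and it maps $X_z$ into that box. If $z$ is a leaf, the box is a single point and $z$ is mapped to it. The first call uses the root and a cube.

For internal $z$, follow heavy children down to a leaf, obtaining a path $z=v_t,v_{t-1},\dots,v_0$. List the light children of $v_1$, then those of $v_2$, and so on, as $u_1,\dots,u_k$. Put $w_i=w(u_i)$. If $u_i$ is a child of $v_j$, put
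$$V_i=w(v_{j-1})+\sum_{\substack{i'\le i\\ u_{i'}\text{ child of }v_j}}w_{i'}.$$

We check the hypotheses of Lemma 7.

- Since $v_{j-1}$ is heavy, $V_i\ge2w_i$.
- If $u_i$ is the last listed child of $v_j$, then $V_i=s(v_j)^d$. In particular, $V_k=s(z)^d$.
- If $u_i$ is the first listed child of $v_j$, then $V_i-w_i=w(v_{j-1})\ge s(v_{j-1})^d=V_{i-1}$. Otherwise $V_i-w_i=V_{i-1}$.

Let $Q_1,\dots,Q_k$ be the boxes given by the lemma. Map the leaf $v_0$ to a corner of $Q_1$. This point lies in the interior of no $Q_i$.

For each $u_i$, with parent $v_j$, shrink $Q_i$ about its centre by the factor
$$\frac{s(u_i)}{s(u_i)+D(v_j)}.$$
The result $Q_i'$ has volume $s(u_i)^d$. Recurse on $u_i$ and $Q_i'$.

Let $f:X\to\mathbb R^d$ be the resulting map.

**Lemma 8.** For all distinct $x,y\in X$,
$$\tfrac1{12}\rho'(x,y)\le\|f(x)-f(y)\|_\infty\le6\sigma\,\rho'(x,y).$$

*Proof.* The lowest common ancestor of $x$ and $y$ is a node $v_j$ on the path of exactly one call. We use the notation of that call, so $\rho'(x,y)=D(v_j)$.

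At least one of the two points, say $x$, lies below a light child $u_i$ of $v_j$. Then $f(x)\in Q_i'$. The point $y$ is either $v_0$ or lies below some $u_{i'}$ with $i'\ne i$. So $f(y)$ is not in the interior of $Q_i$. Every side of $Q_i$ has length at least $(s(u_i)+D(v_j))/6$, and therefore
$$\|f(x)-f(y)\|_\infty\ge\frac12\cdot\frac{D(v_j)}{s(u_i)+D(v_j)}\cdot\frac{s(u_i)+D(v_j)}6=\frac{D(v_j)}{12}.$$

For the upper bound, let $u_{i^*}$ be the last listed child of $v_j$. Then $f(X_{v_j})\subseteq Q_1\cup\dots\cup Q_{i^*}$. By Lemma 7, this set lies in a fat box of volume at most $3s(v_j)^d$. The sides of that box are at most $6s(v_j)\le6\sigma D(v_j)$. ∎

*Proof of Theorem 2.* By Lemma 8, $f$ embeds $(X,\rho')$ into $\ell_\infty^d$ with distortion at most $72\sigma$. It therefore embeds $(X,\rho)$ into $\ell_p^d$ with distortion at most $144\,d^{1/p}\sigma$. By Lemma 6, this is at most $1152\,d^{1/p}\,\mathrm{opt}$.

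The values $s(v)$ are computed in one pass from the leaves up. Each node is listed as a light child in at most one call. By Lemma 7, the total time is $O(n(d+\log n))$. ∎

The proof does not decide whether the factor $\sqrt d$ can be removed for Euclidean targets of growing dimension.
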